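# ZERO-FREE REGIONS FOR MULTIPLE POLYLOGARITHMS AND SHINTANI ZETA FUNCTIONS VIA A MINIMUM PRINCIPLE IN THE EXPONENT

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We answer two nonvanishing questions about multiple versions of Lerch's transcendent. First, a twisted Shintani zeta function with nonnegative real exponents and shifts at least $1/2$ has no zero in the unit polydisc, and $1/2$ is best possible. In particular, no convergent colored multiple zeta value vanishes. Second, Le Roy's theorem on the zeros of the polylogarithm in the cut plane holds in every depth, with a convex hull condition in several variables. We also extend Lewis's convexity theorem to Lerch's transcendent, and find the eventual sign of the Gregory coefficients attached to any multiple polylogarithm. The proofs differentiate an integral analytic continuation with respect to the exponent.

## Contents

1. Introduction
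2. The Shintani–Lerch Function
3. The Polydisc
4. A Generalization of Le Roy's Theorem
5. Generalized Gregory Coefficients

## 1. INTRODUCTION

Our subject is the zeros of multiple series built like the Lerch transcendent $\Phi(z,s,u)=\sum z^n(n+u)^{-s}$, with real exponents and complex arguments.

Single sums are well understood. Le Roy [10] showed that for $s>0$ the polylogarithm $\mathrm{Li}_s(z)$ vanishes in $\mathbf C-[1,\infty)$ only at $0$. Lewis [11] proved that it maps the unit disc onto a convex set, and Bakan, Ruscheweyh and Salinas [1] extended this to other discs. For multiple sums two basic questions arise. Can a multiple zeta value twisted by roots of unity be zero? Does Le Roy's theorem hold in higher depth? Integrands of constant sign take care of real arguments, but at complex arguments the phase of the integrand can wind more and more as the depth grows. As far as we know, both questions have been open in general. The nearest work we know on multiple sums is that of Nakamura [13] on real zeros in depths one and two, and that of Xu and Zhao [17] mentioned below.

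Inside the polydisc we treat all series of Shintani's type [16] with shifts at least $1/2$. An $r$-fold series of this kind has absolute value at least $2^{-r}$ times its first term (Theorem 3.2), and the constant $1/2$ cannot be lowered (Theorem 3.3). This answers the first question (Corollary 3.1). It also applies to cones in totally real fields and to root systems (Examples 3.1 and 3.2), and the same method extends Lewis's theorem to $\Phi$ (Corollary 3.2).

Outside the polydisc we treat nested sums only. The multiple Lerch transcendents in Theorem 4.2 do not vanish at $(x_1,\dots,x_r)$ unless $1$ lies in the convex hull of $0,x_1,\dots,x_r$. This answers the second question (Corollary 4.1). It also shows that a colored multiple zeta-star value, divided by its first term, has real part at least $1/2$ (Corollary 4.2).

Both parts rest on the invariance of a class of starlike functions under fractional integration (Theorems 3.1 and 4.1). In one variable and for integer order, results of this kind belong to the theory of Miller and Mocanu [12], which could also be applied to nested sums with integer exponents. Related classes on the cut plane were studied in [15]. To reach real orders and arbitrary linear forms, we use an argument of first contact in the exponent rather than in the radius.

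As a last application we consider reciprocals. Xu and Zhao [17] study generalized Cauchy numbers in connection with reciprocals of multiple zeta values, and prove that the Gregory coefficients of each positive integer order eventually alternate in sign. Theorem 5.1 determines the eventual sign for every multiple polylogarithm and every positive real order.

## 2. The Shintani–Lerch Function

Let $\mathbf D$ be the open unit disc, let $\mathbf N=\{0,1,2,\dots\}$, and write $\theta_j=z_j\,\partial/\partial z_j$, or $\theta$ in one variable. Take nonconstant affine forms

$$L_l(n)=c_{l1}n_1+\cdots+c_{lr}n_r+u_l\qquad(l=1,\dots,d),$$

with $c_{lj}\ge0$ and $u_l>0$. The *Shintani–Lerch function* is

$$Z(z,s)=\sum_{n\in\mathbf N^r}\frac{z_1^{n_1}\cdots z_r^{n_r}}{L_1(n)^{s_1}\cdots L_d(n)^{s_d}}\qquad(z\in\mathbf D^r,\ s\in\mathbf C^d).\tag{1}$$

Among its instances are the *multiple Lerch transcendent*

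$$\Phi(z,s,u)=\sum_{n\in\mathbf N^r}\ \prod_{j=1}^r\frac{z_j^{n_j}}{(n_1+\cdots+n_j+u_j)^{s_j}}\tag{2}$$

and, for a single variable $z$, the *multiple polylogarithm*

$$\mathrm{Li}_s(z)=\sum_{0<m_1<\cdots<m_r}\frac{z^{m_r}}{m_1^{s_1}\cdots m_r^{s_r}}=z^r\,\Phi\big((z,\dots,z),s,(1,2,\dots,r)\big).\tag{3}$$

Let $k_1,\dots,k_r$ be positive integers and let $|\varepsilon_1|=\dots=|\varepsilon_r|=1$, with $(k_r,\varepsilon_r)\ne(1,1)$. Put $z_j=\varepsilon_j\varepsilon_{j+1}\cdots\varepsilon_r$. The *colored multiple zeta value* (see [7] for roots of unity) converges when summed by increasing $m_r$, and Abel's theorem gives

$$\zeta(k;\varepsilon)=\sum_{0<m_1<\cdots<m_r}\frac{\varepsilon_1^{m_1}\cdots\varepsilon_r^{m_r}}{m_1^{k_1}\cdots m_r^{k_r}}=z_1\cdots z_r\lim_{\rho\to1^-}\Phi\big(\rho z,k,(1,2,\dots,r)\big).\tag{4}$$

We write $\zeta(k)$ when every $\varepsilon_j=1$. Summing instead over $0<m_1\le\cdots\le m_r$ gives the *star value*

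$$\zeta^\star(k;\varepsilon)=z_1\lim_{\rho\to1^-}\Phi\big(\rho z,k,(1,1,\dots,1)\big).\tag{5}$$

We introduce the denominators in (1) one at a time. For a nonzero vector $c\in[0,\infty)^r$ and $\Re(u)>0$, define

$$T^s\sum_n a_nz^n=\sum_n\frac{a_nz^n}{(c\cdot n+u)^s},\qquad z(t)=(e^{-c_1t}z_1,\dots,e^{-c_rt}z_r).$$

The continuation in the next lemma is the usual one for Lerch's function (compare [8, Lemmas 2.1 and 2.2]).

**Lemma 2.1.** *Let $U$ be a product of plane domains starlike about $0$, and let $f$ be holomorphic on $U$. Then $f_s=T^sf$ extends holomorphically to $(s,z)\in\mathbf C\times U$. If $f_s(z(t))\ne0$ for all $t\ge0$, then*

$$\frac{\partial}{\partial s}\frac{\theta_jf_s}{f_s}(z)=\int_0^\infty e^{-ut}\frac{f_s(z(t))}{f_s(z)}\left[\frac{\theta_jf_s}{f_s}(z(t))-\frac{\theta_jf_s}{f_s}(z)\right]\frac{dt}{t}.\tag{6}$$

*Proof.* For $\Re(s)>0$ and small $z$, termwise integration gives

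$$f_s(z)=\frac1{\Gamma(s)}\int_0^\infty e^{-ut}f(z(t))\,t^{s-1}dt.$$

If $z$ stays in a compact subset of $U$, so do the points $z(t)$ with $t\ge0$. Hence the integral is holomorphic on $U$. The relation $f_{s-1}=(u+\sum c_j\theta_j)f_s$ continues it to all $s$.

Frullani's formula $-\ln\lambda=\int_0^\infty(e^{-\lambda t}-e^{-t})\,dt/t$, with $\lambda=c\cdot n+u$, gives

$$\frac{\partial f_s}{\partial s}(z)=\int_0^\infty\big[e^{-ut}f_s(z(t))-e^{-t}f_s(z)\big]\frac{dt}{t}$$

for small $z$, and therefore on $U$. The same holds for $\theta_jf_s=T^s\theta_jf$. Now (6) follows from the quotient rule. □

Applying the lemma $d$ times to $\prod(1-z_j)^{-1}$ continues $Z$ to $(\mathbf C-[1,\infty))^r\times\mathbf C^d$.

For positive $\kappa_1,\dots,\kappa_r$, let $\mathcal K(\kappa)$ be the class of zero-free holomorphic functions $f$ on $\mathbf D^r$ such that

$$\Re(p_j)>0,\quad\text{where}\quad p_j=\frac{\kappa_j}{2}+\frac{\theta_jf}{f}\qquad(j=1,\dots,r).\tag{7}$$

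We need some standard facts about starlike functions (see [4, Chapter 2]).

**Lemma 2.2.** (a) *For $r=1$, the class $\mathcal K(\kappa)$ consists of the functions*

$$f(z)=C\exp\left(-\int\ln(1-az)\,d\mu(a)\right),\tag{8}$$

*where $C\neq0$ and $\mu$ is a positive measure of mass $\kappa$ on $|a|\le1$. If $f$ is holomorphic and zero-free on the closed disc, one can take $\mu$ on $|a|=1$, with density $\pi^{-1}\Re\,p_1(1/a)$.*

(b) *For any $r$, if $f\in\mathcal K(\kappa)$ and $z\in\mathbf D^r$, then*

$$f(z)=f(0)\prod_{j=1}^r(1-\xi_j)^{-\kappa_j}\quad\text{for some }\xi_j\text{ with }|\xi_j|\le|z_j|.\tag{9}$$

(c) *A locally uniform limit $f$ of members of $\mathcal K(\kappa)$ belongs to $\mathcal K(\kappa)$ if $f(0)\ne0$.*

*Proof.* Equation (8) is the integrated form of $p_1(z)=\frac12\int\frac{1+az}{1-az}\,d\mu(a)$. Thus (a) follows from the formulas of Herglotz and Schwarz.

The function $\ln(1-\xi)$ maps each disc $|\xi|\le\rho<1$ onto a convex set, so (8) gives (9) for $r=1$. Changing one variable at a time proves (b).

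In (c), the limit is zero-free by (9). It satisfies $\Re(p_j)\ge0$ and $p_j(0)>0$, so (7) follows from the minimum principle. □

## 3. The Polydisc

We show that the right side of (6) has positive real part at the moment when (7) is about to fail. The probability laws in the following proof are Thorin's extended generalized gamma convolutions (see [2]).

**Lemma 3.1.** *Let $P$ and $Q$ be bounded and holomorphic on a half-plane $\Re(t)>-\delta$, where $\delta>0$, with nonnegative real parts for $\Re(t)\ge0$. Suppose that $Q$ is not constant, that $\Re\,Q(0)=0$, and that $\varphi(t)=\exp(-\int_0^tP)$ is integrable on $[0,\infty)$. Then*

$$\Re\int_0^\infty\varphi(t)\,\frac{Q(t)-Q(0)}{t}\,dt>0.\tag{10}$$

*Proof.* Put $P_0(y)=\Re\,P(iy)$ and $Q_0(y)=\Re\,Q(iy)$. The Poisson formula for the half-plane gives, with a real constant $b$,

$$P(t)=ib+\frac1\pi\int_{-\infty}^\infty\left(\frac1{t-iy}-\frac{iy}{1+y^2}\right)P_0(y)\,dy\qquad(\Re(t)>0).\tag{11}$$

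Integrating, we get for $t\ge0$

$$\varphi(t)=\exp\left(-ibt-\frac1\pi\int_{-\infty}^\infty\left[\ln\Big(1+\frac{it}y\Big)-\frac{ity}{1+y^2}\right]P_0(y)\,dy\right).$$

Use this formula to define $\varphi$ for $t<0$, so that $\varphi(-t)=\overline{\varphi(t)}$.

For $\nu>0$ and real $y\ne0$, the function $(1+it/y)^{-\nu}$ is the characteristic function of a multiple of a gamma variable. By truncating the integral and taking Riemann sums, we see that $\varphi$ is a pointwise limit of positive definite functions. It is continuous and integrable on $\mathbf R$, and $\varphi(0)=1$. By Bochner's theorem and Fourier inversion,

$$g(x)=\frac1{2\pi}\int_{-\infty}^\infty\varphi(t)e^{-itx}dt$$

is a continuous probability density. Since $(1+it/y)^{-1}=\int_0^\infty e^{-v-itv/y}dv$, we have

$$\Re\int_0^\infty\frac{\varphi(t)\,dt}{1+it/y}=\frac12\int_{-\infty}^\infty\frac{\varphi(t)\,dt}{1+it/y}=\pi\int_0^\infty g(v/y)e^{-v}dv.\tag{12}$$

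The function $Q_0$ is bounded, smooth and nonnegative, and $Q_0(0)=0$. Hence $Q_0(y)/y^2$ is integrable. Write (11) for $Q$ at $t$ and at $t'$, subtract, and let $t'\to0^+$. The result is

$$\frac{Q(t)-Q(0)}t=\frac1\pi\int_{-\infty}^\infty\frac{Q_0(y)}{y^2}\,\frac{dy}{1+it/y}\qquad(t>0).$$

By (12) and Fubini's theorem, the left side of (10) equals

$$\int_{-\infty}^\infty\frac{Q_0(y)}{y^2}\int_0^\infty g(v/y)e^{-v}\,dv\,dy.$$

The inner integral is nonnegative, and it is positive for all $y$ of at least one sign. As $Q$ is not constant, the real analytic function $Q_0$ is positive almost everywhere. This proves (10). □

**Theorem 3.1.** *If $\Re(u)\ge\frac12(c_1\kappa_1+\cdots+c_r\kappa_r)$ and $s\ge0$, then $T^s$ maps $\mathcal K(\kappa)$ into itself.*

*Proof.* We may assume that every $c_j>0$. Indeed, we can add $\delta$ to each $c_j$ and $\frac12\delta\sum\kappa_j$ to $u$, and then let $\delta\to0^+$ using Lemma 2.2(c).

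Let $f\in\mathcal K(\kappa)$, put $f_s=T^sf$, and let $p_{j,s}$ be the functions (7) formed from $f_s$. Fix $\rho<1$, and let $K$ be the closed polydisc of radius $\rho$. Call $s\ge0$ *good* if, on $K$, the function $f_s$ has no zero and every $\Re(p_{j,s})$ is positive. It suffices to prove that all $s\ge0$ are good.

The good values form an open subset of $[0,\infty)$ containing $0$. Suppose that $\sigma>0$ is the least value that is not good. For $s<\sigma$, formula (9) applied to $f_s(\rho z)$ gives

$$|f_s(z)|\ge2^{-\kappa_1-\cdots-\kappa_r}|u|^{-s}|f(0)|\qquad(z\in K).$$

So $f_\sigma$ has no zero on $K$. By continuity every $\Re(p_{j,\sigma})$ is nonnegative on $K$. Since $\sigma$ is not good, $\Re\,p_{m,\sigma}(z^*)=0$ for some $m$ and some $z^*\in K$. This real part is positive for $s<\sigma$, and therefore

$$\Re\,\frac{\partial p_{m,s}}{\partial s}(z^*)\Big|_{s=\sigma}\le0.\tag{13}$$

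For complex $t$, set

$$P(t)=u-\frac12\sum_jc_j\kappa_j+\sum_jc_j\,p_{j,\sigma}(z^*(t)),\qquad Q(t)=p_{m,\sigma}(z^*(t)).$$

These functions are bounded and holomorphic on some half-plane $\Re(t)>-\delta$, because $f_\sigma$ is zero-free on a polydisc slightly larger than $K$. If $\Re(t)\ge0$, then $z^*(t)\in K$, so both have nonnegative real part. Moreover $\Re\,Q(0)=0$, while $Q(t)\to\kappa_m/2$ as $t\to+\infty$. Finally,

$$\exp\left(-\int_0^tP\right)=e^{-ut}\,\frac{f_\sigma(z^*(t))}{f_\sigma(z^*)}$$

decays exponentially as $t\to+\infty$. By (6) and Lemma 3.1, the left side of (13) is positive, a contradiction. □

**Theorem 3.2.** *Suppose that $s_l\ge0$ and*

$$u_l\ge\tfrac12(c_{l1}+\cdots+c_{lr})\qquad(l=1,\dots,d).\tag{14}$$

*Then for each $z\in\mathbf D^r$ there are $\xi_j$ with $|\xi_j|\le|z_j|$ such that $Z(z,s)=Z(0,s)\prod(1-\xi_j)^{-1}$. In particular,*

$$|Z(z,s)|\ge\frac{u_1^{-s_1}\cdots u_d^{-s_d}}{(1+|z_1|)\cdots(1+|z_r|)}.\tag{15}$$

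*The inequality also holds for every radial limit on the boundary, and thus at all points of the closed polydisc with no coordinate equal to $1$.*

*Proof.* The function $\prod(1-z_j)^{-1}$ lies in $\mathcal K(1,\dots,1)$. Apply Theorem 3.1 once for each $L_l$, and use (9). The last assertion follows by continuity. □

**Remark.** In Shintani's notation $L_l(n)=\sum_jc_{lj}(n_j+a_j)$, and (14) holds whenever all the shifts $a_j$ are at least $1/2$. Equality holds in (15) when $s=0$ and all $z_j\le0$.

**Corollary 3.1.** *No convergent colored multiple zeta value is zero. More precisely,*

$$|\zeta(k;\varepsilon)|\ge\frac1{2^r\,1^{k_1}2^{k_2}\cdots r^{k_r}}.$$

*Proof.* For the series (2), condition (14) reads $u_j\ge j/2$. Take $u_j=j$, and use (4) and (15). □

**Example 3.1.** Let $v_1,\dots,v_r$ be totally positive elements of a totally real field with norm $N$. Let $\chi_1,\dots,\chi_r$ be roots of unity different from $1$, and let $a_j\ge1/2$. Then the entire function of $s$ which continues

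$$\sum_{n\in\mathbf N^r}\frac{\chi_1^{n_1}\cdots\chi_r^{n_r}}{N\big((n_1+a_1)v_1+\cdots+(n_r+a_r)v_r\big)^s}$$

has no zero on $[0,\infty)$.

**Example 3.2.** The twisted zeta functions of root systems [9] have all shifts equal to $1$, so Theorem 3.2 applies to them. For type $A_2$, with $|x|=|y|=1$ and $a,b,c\ge0$, it gives

$$\left|\sum_{m,n\ge1}\frac{x^my^n}{m^an^b(m+n)^c}\right|\ge\frac1{2^{c+2}}$$

whenever the series converges absolutely.

In the next result, the case $u=1$ is Lewis's theorem [11], and the case $s=1$ is due to Ruscheweyh [14].

**Corollary 3.2.** *If $s\ge0$ and $\Re(u)\ge1$, then $g(z)=\sum_{n\ge0}z^{n+1}(n+u)^{-s}$ maps $\mathbf D$ one-to-one onto a convex domain.*

*Proof.* We have $g'=T^s(1-z)^{-2}$, with $c=1$, and $(1-z)^{-2}\in\mathcal K(2)$. By Theorem 3.1, $g'$ has no zero and $\Re(1+zg''/g')>0$. This is the classical criterion for convexity. □

**Theorem 3.3.** *The constant $1/2$ in (14) cannot be lowered. If $0<a<1/2$, then for all large $r$ the function*

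$$Z_r(z)=\sum_{n\in\mathbf N^r}\frac{z^{n_1+\cdots+n_r}}{n_1+\cdots+n_r+ra}=\int_0^1\frac{y^{ra-1}}{(1-yz)^r}\,dy$$

*has a zero in $\mathbf D$.*

*Proof.* For real $z\in(-1,1)$, the integral shows that

$$\lim_{r\to\infty}Z_r(z)^{1/r}=\max_{0\le y\le1}\frac{y^a}{1-yz}.$$

The maximum equals $1/(1-z)$ if $z\ge0$. It is larger than $1/(1-z)$ if $-1<z<-a/(1-a)$, because the derivative at $y=1$ is then negative.

Suppose that infinitely many $Z_r$ have no zero in $\mathbf D$. Their $r$th roots, taken positive on $(-1,1)$, are holomorphic and bounded by $(ra)^{-1/r}/(1-|z|)$. By Vitali's theorem they converge to $1/(1-z)$ throughout $\mathbf D$, which is impossible. □

## 4. A Generalization of Le Roy's Theorem

In this section $z$ is a single variable, $u>0$, and $T_u^s$ multiplies the coefficient of $z^n$ by $(n+u)^{-s}$.

Let $B$ be a closed disc containing $0$, with center $b$ and radius $R>0$. Put

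$$D(B)=\{z:\ tz\ne1\text{ for all }t\in B\}=\{z:\ R|z|<|1-bz|\}.$$

Since $B$ is convex and contains $0$, the domain $D(B)$ is starlike about $0$, and $tz\notin[1,\infty)$ for $t\in B$ and $z\in D(B)$. Let $\mathcal G(u,B)$ be the class of functions

$$h(z)=C\exp\left(-\int_B\ln(1-tz)\,d\mu(t)\right)\qquad(z\in D(B)),\tag{16}$$

where $C\ne0$ and $\mu$ is a positive measure of mass $u$. Adding mass at $0$ shows that the class increases with $u$.

The variable $\eta=Rz/(1-bz)$ maps $D(B)$ conformally onto $\mathbf D$, and $(1-tz)/(1-bz)=1-\eta(t-b)/R$. By Lemma 2.2(a), we have $h\in\mathcal G(u,B)$ exactly when $(1-bz)^uh(z)$, as a function of $\eta$, lies in $\mathcal K(u)$. The function in (7) then becomes

$$p(z)=(1-bz)\left(u+\frac{\theta h}{h}(z)\right)-\frac u2.\tag{17}$$

The following inequality takes the place of Lemma 3.1.

**Lemma 4.1.** *Let $\nu$ be a positive measure of mass $u$ on the line $\Re(\alpha)=1/2$, with $\int|\alpha|^2d\nu<\infty$. For $\Re(\beta)>1/2$ and $v>0$, put*

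$$I(v)=\int_0^\infty\exp\left(-\int\ln(1+\alpha w)\,d\nu(\alpha)\right)\left(\int\frac{\alpha(\beta-\alpha)}{1+\alpha w}\,d\nu(\alpha)\right)\frac{dw}{(1+\beta w)^v}.\tag{18}$$

*Then*

$$\Re\,I(v)\ge\frac u{u+v}\cdot\frac{\Re(\beta)-1/2}{(1+2|\beta|)^2}.$$

*Proof.* Approximate $\nu$ by finitely supported measures of the same mass on the same line, so that the integrals of continuous functions of size $O(|\alpha|^2)$ converge. Since $|1+\alpha w|\ge1+w/2$, dominated convergence applies in (18). We may therefore assume that $\nu$ has masses $b_1,\dots,b_N>0$ at $\alpha_1,\dots,\alpha_N$.

Set $b_0=v$ and $\alpha_0=\beta$. Let $\mathbf E$ denote the average over the simplex $x_j>0$, $x_0+\cdots+x_N=1$, with density proportional to $\prod x_j^{b_j-1}$. The Dirichlet average formula [3, Chapter 6] states that

$$\prod_{j=0}^Ny_j^{-b_j}=\mathbf E\,(x_0y_0+\cdots+x_Ny_N)^{-u-v}\qquad(\Re(y_j)>0).$$

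Differentiate it with respect to $y_m$, put $y_j=1+\alpha_jw$, and integrate over $w>0$. With $A=\sum_{j=0}^Nx_j\alpha_j$, this gives

$$\int_0^\infty\frac{b_m}{1+\alpha_mw}\prod_{j=0}^N(1+\alpha_jw)^{-b_j}dw=\mathbf E\,\frac{x_m}A.$$

Define $M$ and $V$ by

$$\sum_{j\ge1}x_j\alpha_j=(1-x_0)M,\qquad\sum_{j\ge1}x_j\alpha_j^2=(1-x_0)(M^2-V).$$

Then $\Re(M)=1/2$, and $V\ge0$ because it is a variance of the numbers $\Im(\alpha_j)$. Also $A-M=x_0(\beta-M)$. Hence

$$I(v)=\mathbf E\sum_{m\ge1}\frac{x_m\alpha_m(\beta-\alpha_m)}A=\mathbf E\,(1-x_0)\left[\frac1{x_0}\Big(M-\frac{M^2}A\Big)+\frac VA\right].\tag{19}$$

As $\Re(A)>1/2$, we have $\Re(V/A)\ge0$, and $q=1/A-1$ satisfies $|q|<1$. Using $1-M=\overline M$, we find

$$\Re\Big(M-\frac{M^2}A\Big)=|M|^2-\Re(M^2q)\ge|M|^2\,\frac{1-|q|^2}2=\frac{|M|^2}{|A|^2}\,x_0\Big(\Re(\beta)-\frac12\Big).$$

Since $|M|\ge1/2$, we have $|A|\le|M|+|\beta|\le|M|(1+2|\beta|)$. Insert these estimates in (19), and use $\mathbf E(1-x_0)=u/(u+v)$. □

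**Theorem 4.1.** *For $u>0$ and $s\ge0$, the operator $T_u^s$ maps $\mathcal G(u,B)$ into itself.*

*Proof.* Let $h\in\mathcal G(u,B)$. By Lemma 2.1, $h_s=T_u^sh$ is holomorphic on $D(B)$. Let $p_s$ be the function (17) formed from $h_s$. Fix $\rho<1$, and let $K$ be the compact set $|\eta|\le\rho$. It is the closure of $D(B')$, where $B'$ has center $b$ and radius $R/\rho$. Note that $0$ is interior to $B'$.

We must show that, for all $s\ge0$, the function $h_s$ is zero-free and $\Re(p_s)>0$ on $K$. Otherwise the argument leading to (13) gives $\sigma>0$ and $z^*\in K$ such that $h_\sigma$ is zero-free and $\Re(p_\sigma)\ge0$ on $K$, while

$$\Re\,p_\sigma(z^*)=0,\qquad\Re\,\frac{\partial p_s}{\partial s}(z^*)\Big|_{s=\sigma}\le0.\tag{20}$$

Since $p_\sigma(0)=u/2$, the point $z^*$ is on the boundary of $K$. The substitution $z\to z^*z$ commutes with $T_u^s$, replaces $B'$ with $z^*B'$, and preserves the form of (17). So we may assume that $z^*=1\in\partial B'$.

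By Lemma 2.2(a), $h_\sigma$ has a representation (16) on $D(B')$ in which $\mu$ lives on $\partial B'$ and has density proportional to $\Re\,p_\sigma(1/t)$. This density is smooth and nonnegative and vanishes at $t=1$, so it is $O(|1-t|^2)$.

Because $0$ is interior to $B'$, there is a $\delta>0$ with $|1-ty|\ge\delta(1-y)$ for $t\in B'$ and $0\le y\le1$. It follows that $|1-t|=O(|1-ty|)$ uniformly. By dominated convergence, (16) and its logarithmic derivative remain valid at $z=1$. Thus

$$\frac{\theta h_\sigma}{h_\sigma}(y)-\frac{\theta h_\sigma}{h_\sigma}(1)=-(1-y)\int\frac{t\,d\mu(t)}{(1-t)(1-ty)}.$$

Put $\beta=1-b$. Using (6), (17), and the identity $(1-y)/(-\ln y)=\int_0^1y^v\,dv$, we obtain

$$\frac{\partial p_s}{\partial s}(1)\Big|_{s=\sigma}=-\beta\int_0^1\!\!\int_0^1y^{u+v-1}\,\frac{h_\sigma(y)}{h_\sigma(1)}\int\frac{t\,d\mu(t)}{(1-t)(1-ty)}\;dy\,dv.\tag{21}$$

The map $t\mapsto\alpha=\beta/(1-t)$ takes $\partial B'-\{1\}$ to the line $\Re(\alpha)=1/2$, and the interior of $B'$ to $\Re(\alpha)>1/2$. In particular, $t=0$ gives $\Re(\beta)>1/2$. The image $\nu$ of $\mu$ has mass $u$ and a finite second moment.

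Substitute $y=1/(1+\beta w)$, so that

$$\frac{1-ty}{y(1-t)}=1+\alpha w,\qquad-\alpha^2t=\alpha(\beta-\alpha).$$

The integral over $y$ in (21), including the factor $-\beta$, becomes the integral (18) taken along the ray $\arg w=-\arg\beta$.

The integrand is holomorphic for $\Re(w)>0$. In any sector $|\arg w|\le\omega<\pi/2$, the quantity $|1+\alpha w|$ is at least a constant times $1+|\alpha w|$, so the integrand is $O((1+|w|)^{-u-1})$. We can therefore turn the ray to the positive axis. Hence (21) equals $\int_0^1I(v)\,dv$. Its real part is positive by Lemma 4.1, contrary to (20). □

**Lemma 4.2.** *If $h\in\mathcal G(u,B)$ and $x\in B$, then $T_u^1\big[h/(1-xz)\big]\in\mathcal G(u,B)$.*

*Proof.* Put $\tilde z=z/(1-xz)$ and $\tilde h(\tilde z)=(1-xz)^uh(z)$. Since $1-(t-x)\tilde z=(1-tz)/(1-xz)$, the map $h\mapsto\tilde h$ is a bijection from $\mathcal G(u,B)$ onto $\mathcal G(u,B-x)$. The disc $B-x$ contains $0$. If $g=T_u^1[h/(1-xz)]$, then near the origin

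$$z^ug(z)=\int_0^z\frac{y^uh(y)\,dy}{y(1-xy)}=\int_0^{\tilde z}\tilde y^{\,u-1}\tilde h(\tilde y)\,d\tilde y.$$

Thus $\tilde g=T_u^1\tilde h$, and Theorem 4.1 applies. □

**Theorem 4.2.** *Let $0=u_0<u_1\le\cdots\le u_r$ and $s_1,\dots,s_r\ge0$. Suppose that, for each $j$, either $u_j-u_{j-1}\ge1$ or $s_j\ge1$. If a closed disc $B$ contains $0,x_1,\dots,x_r$, then the function $z\mapsto\Phi(zx,s,u)$ belongs to $\mathcal G(u_r,B)$. If also $1\notin B$, then*

$$\Phi(x,s,u)=\frac{u_1^{-s_1}\cdots u_r^{-s_r}}{(1-\xi)^{u_r}}\quad\text{for some }\xi\in B.\tag{22}$$

*In particular, $\Phi(x,s,u)\ne0$ whenever $1$ is outside the convex hull of $0,x_1,\dots,x_r$.*

*Proof.* By (2), we have $\Phi(zx,s,u)=h_r(z)$, where

$$h_0=1,\qquad h_j=T_{u_j}^{s_j}\big[h_{j-1}/(1-x_jz)\big].$$

We show by induction that $h_j\in\mathcal G(u_j,B)$, regarding $h_0$ as having mass $0$. If $u_j-u_{j-1}\ge1$, then $h_{j-1}/(1-x_jz)\in\mathcal G(u_j,B)$, and we apply Theorem 4.1. If $s_j\ge1$, we note that $h_{j-1}\in\mathcal G(u_j,B)$, and apply Lemma 4.2 followed by Theorem 4.1 with exponent $s_j-1$.

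If $1\notin B$, then $1\in D(B)$, and $\ln(1-t)$ maps $B$ onto a convex set. So (16) at $z=1$ gives (22). Finally, a compact convex set that omits $1$ lies in a closed disc that omits $1$. □

**Example 4.1.** The alternative imposed on each $j$ cannot simply be dropped. For $s=(0,\dots,0,1)$ and $u=(1,\dots,1)$,

$$\Phi\big((z,\dots,z),s,u\big)=\frac{(1-z)^{1-r}-1}{(r-1)z}.$$

When $r\ge8$, this vanishes at the point $z=1-e^{2\pi i/(r-1)}$ of $\mathbf D$.

**Corollary 4.1.** *For $s_1,\dots,s_r\ge0$, there is a positive measure $\mu$ of mass $r$ on $[0,1]$ such that*

$$\mathrm{Li}_s(z)=\frac{z^r}{1^{s_1}2^{s_2}\cdots r^{s_r}}\exp\left(-\int_{[0,1]}\ln(1-tz)\,d\mu(t)\right)\qquad(z\in\mathbf C-[1,\infty)).\tag{23}$$

*In particular, the only zero of $\mathrm{Li}_s$ in the cut plane is $z=0$.*

*Proof.* By (3) and Theorem 4.2, $h(z)=\mathrm{Li}_s(z)/z^r$ has no zero in the cut plane, and it lies in $\mathcal G(r,B)$ for every disc $B\supset[0,1]$. The function

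$$G(w)=\frac1w\left(r+\frac{\theta h}h(1/w)\right)$$

is holomorphic off $[0,1]$, real on the rest of the real axis, and asymptotic to $r/w$ at infinity. For $w\notin B$, formula (16) gives $G(w)=\int_B(w-t)^{-1}d\mu_B(t)$, with $\mu_B$ positive.

If $\Im(w)>0$, we can choose $B$ inside the half-plane $\Im(t)<\Im(w)$, and so $\Im\,G(w)<0$. By Nevanlinna's representation, $G(w)=\int(w-t)^{-1}d\mu(t)$ for a positive measure $\mu$ of mass $r$ on $[0,1]$. Integration gives (23). □

**Corollary 4.2.** *Every convergent colored star value satisfies*

$$\Re\,\frac{\zeta^\star(k;\varepsilon)}{\varepsilon_1\cdots\varepsilon_r}\ge\frac12.$$

*Proof.* Apply (22) with all $u_j=1$ and $B=\{|t|\le\rho\}$. Since $\Re(1/(1-\xi))>1/2$ for $|\xi|<1$, the result follows from (5). □

**Example 4.2.** Take all $k_j=1$ and $\varepsilon=(1,\dots,1,-1)$. The substitution in Lemma 4.2, with $x=-1$, turns the quotient in Corollary 4.2 into $\sum_{n\ge1}2^{-n}n^{-r}$. This tends to $1/2$ as $r\to\infty$, so the bound is sharp.

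## 5. Generalized Gregory Coefficients

Let $k=(k_1,\dots,k_r)$ consist of positive integers, and let $\lambda>0$ be real. Define $a_n$ and $C_n$ by

$$h(z)=\frac{\mathrm{Li}_k(z)}{z^r}=\sum_{n=0}^\infty a_nz^n,\qquad h(z)^{-\lambda}=\sum_{n=0}^\infty C_nz^n,$$

where $C_0>0$. By Corollary 4.1, $h^{-\lambda}$ is holomorphic in the cut plane, so its behavior at $z=1$ governs the coefficients.

Write $L=-\ln(1-z)$, and let $[z^n]g$ be the $n$th Taylor coefficient of $g$. We use two results of Flajolet and Odlyzko [5] (see also [6, Sections VI.2 and VI.3]). If $g$ is holomorphic in the cut plane and $a,b$ are real, then

$$g(z)=O\big(|1-z|^a|L|^b\big)\ \text{ as }z\to1\quad\Longrightarrow\quad[z^n]g=O\big(n^{-a-1}\ln^bn\big).\tag{24}$$

Also, for $b>0$,

$$[z^n]\,(L/z)^{-b}\sim-\frac b{n\ln^{b+1}n}.\tag{25}$$

**Theorem 5.1.** *We have $C_n<0$ for all large $n$. If $k_r\ge2$, then*

$$C_n\sim-\frac{\lambda\,a_n}{\zeta(k)^{\lambda+1}}.\tag{26}$$

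*If $k$ ends in exactly $m\ge1$ ones, and $A=\zeta(k_1,\dots,k_{r-m})/m!$ with $\zeta(\emptyset)=1$, then*

$$C_n\sim-\frac{m\lambda}{A^\lambda\,n\ln^{m\lambda+1}n}.\tag{27}$$

*Moreover, if $\lambda\le1/r$, then $C_n<0$ for every $n\ge1$.*

*Proof.* For an integer $q\ge0$, let $\mathcal A_q$ consist of the finite sums

$$g_0(z)+(1-z)^q\sum_{j\ge1}g_j(z)L^j,$$

with each $g_j$ holomorphic at $1$. Integration by parts shows that integrating against $dz/(1-z)$ preserves $\mathcal A_0$, and that integrating against $dz/z$ takes $\mathcal A_q$ into $\mathcal A_{q+1}$. The function $\mathrm{Li}_k$ arises from $1$ by such integrations, the last $k_r-1$ of them against $dz/z$. Hence $h\in\mathcal A_q$ with $q=k_r-1$.

Suppose that $q\ge1$. Then $h=g_0+S$, where $g_0(1)=\zeta(k)$ and $S=O(|1-z|^q|L|^J)$ for some $J$. Therefore

$$h^{-\lambda}=g_0^{-\lambda}-\lambda g_0^{-\lambda-1}S+O(|S|^2).$$

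It follows that $h^{-\lambda}+\lambda\zeta(k)^{-\lambda-1}h$ differs from a polynomial by $O(|1-z|^{q+1/2})$. By (24),

$$C_n+\lambda\zeta(k)^{-\lambda-1}a_n=O(n^{-k_r-1/2}).$$

By (3), $a_n$ is at least a positive constant times $(n+r)^{-k_r}$. This proves (26).

Suppose next that $q=0$. The last $m$ integrations are against $dL=dz/(1-z)$. So, up to $O(|1-z|^{1/2})$, the function $h$ is a polynomial in $L$ with leading term $AL^m$. Thus, for some constant $A'$,

$$h^{-\lambda}=A^{-\lambda}(L/z)^{-m\lambda}+A'(L/z)^{-m\lambda-1}+O\big(|L|^{-m\lambda-2}\big).$$

Now (24) and (25) give (27).

Finally, let $\lambda r\le1$. By (23), the argument of $h^{-\lambda}$ lies in $[-\pi,0]$ when $\Im(z)>0$. Nevanlinna's representation of $-h^{-\lambda}$ gives

$$h(z)^{-\lambda}=C_0-cz-\int_{[1,\infty)}\left(\frac1{x-z}-\frac1x\right)d\tau(x),$$

with $c\ge0$ and $\tau$ a positive measure. By (26) and (27), $\tau\ne0$. Hence $C_n\le-\int x^{-n-1}d\tau(x)<0$ for $n\ge1$. □

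**Example 5.1.** For $k=(1)$, the numbers $(-1)^nC_n$ are the coefficients of $(z/\ln(1+z))^\lambda$, the Gregory coefficients of order $\lambda$. For integer $\lambda$, their eventual alternation is the result of Xu and Zhao [17] quoted in Section 1. The restriction to large $n$ is needed, since $C_2=1/12$ when $\lambda=2$.

**Example 5.2.** For $k=(1,2)$, Euler's identity $\zeta(1,2)=\zeta(3)$ and (26) give

$$C_n\sim-\frac{\lambda\ln n}{\zeta(3)^{\lambda+1}\,n^2}.$$
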